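\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\clustering}{\textsc{Cluster Editing}\xspace}
\newcommand{\pclustering}{\textsc{$p$-Cluster Editing}\xspace}

\title{Subexponential cluster editing by majority vote}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \pclustering problem asks whether $k$ edge insertions and deletions suffice to turn a graph with $n$ vertices and $m$ edges into a disjoint union of exactly $p$ cliques. Fomin, Kratsch, Pilipczuk, Pilipczuk, and Villanger solved it in time $\cO(2^{\cO(\sqrt{pk})}+n+m)$. We give a short, self-contained proof of their theorem. We scan the vertices in any order, let each vertex follow the majority of its earlier neighbors, and record only the exceptions. Two observations then suffice:
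\begin{itemize}
\item the unions of clusters needed for dynamic programming have sets of exceptions of small weight;
\item a YES-instance has at most $e^{4\sqrt{pk}}$ sets of small weight.
\end{itemize}
The same argument covers all values of $p$, and it uses neither flows nor estimates of binomial coefficients.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{cluster editing}, or \emph{correlation clustering}, the edges of a graph mark the pairs of objects that are similar, and we look for a partition of the objects that contradicts as little of this information as possible. The problem comes from computational biology~\cite{BenDor} and machine learning~\cite{Bansal}. We consider the version in which the number of parts is prescribed.

\begin{center}
\fbox{\begin{minipage}{13cm}
\noindent \pclustering \hfill {\sl Parameters:} $p,k$.\\
{\sl Input:} Integers $p,k\geq 0$ and a graph $G$ with $n$ vertices and $m$ edges.\\
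{\sl Question:} Can at most $k$ edge insertions and deletions turn $G$ into a disjoint union of exactly $p$ nonempty cliques?
\end{minipage}}
\end{center}

Shamir, Sharan, and Tsur~\cite{Shamir} proved NP-completeness already for $p=2$. Giotis and Guruswami~\cite{Giotis} found an approximation scheme for every constant number of clusters, and Guo~\cite{Guo} found a kernel with $\cO(pk)$ vertices. Fomin, Kratsch, Pilipczuk, Pilipczuk, and Villanger~\cite{FKPPV} then gave the subexponential algorithm that is our subject. They also proved lower bounds under the Exponential Time Hypothesis, which we do not revisit. Refutations of that hypothesis were announced in 2026, and they have been used to solve the problem with an unrestricted number of clusters in time $2^{o(k)}n^{\cO(1)}$~\cite{FirbasSorge,Kundu}. Nothing below depends on the hypothesis or on its failure.

\paragraph*{Our results} We give a simpler proof of the main theorem of~\cite{FKPPV}.

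\begin{theorem}[\cite{FKPPV}]\label{thm:main}
A deterministic algorithm decides \pclustering in time $\cO(2^{\cO(\sqrt{pk})}+n+m)$.
\end{theorem}

The only earlier proof known to us is the original one. It applies Guo's kernel and then runs a dynamic program over all cuts with at most $k$ edges. Three further ingredients make this work. First, a union of $p$ cliques has $2^p$ empty cuts, which is too many when $p$ is much larger than $k$. Three reduction rules, justified by a series of exchange arguments, are therefore used to reach $p\leq 6k$. Second, the cuts are counted by combining the inequality $\binom{a+b}{a}\leq 2^{2\sqrt{ab}}$, proved by calculus, with the Cauchy--Schwarz inequality and a count of integer compositions. Third, the cuts are listed with the help of maximum flows.

We run the dynamic program over a different family of sets, and all three ingredients become unnecessary. Order the vertices arbitrarily, and let $U_i$ be the union of those clusters of a solution that contain one of the first $i$ vertices. For each later vertex, guess that it lies in $U_i$ exactly when most of its earlier neighbors do. Then $U_i$ is determined by $i$ and the set of wrong guesses. A wrong guess at the $r$-th vertex of a cluster forces $\Omega(r)$ edits at that vertex, and for each $r$ there are at most $p$ such vertices. These growing prices leave only $2^{\cO(\sqrt{pk})}$ possible sets of wrong guesses. Ordering the clusters by their first vertices is what avoids the factor $2^p$.

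Several ideas are borrowed. The dynamic program over unions of clusters, and the device of answering NO when its search space is too large, come from~\cite{FKPPV}. That paper also sketches a vote among guessed vertices, which gives the weaker bound $(pk)^{\cO(\sqrt{pk})}$. Placing each vertex according to those placed before it is the classical greedy method for cut problems; see Mathieu and Schudy~\cite{MathieuSchudy}. Fomin and Pilipczuk~\cite{FominPilipczuk} counted small cuts in tournaments by means of integer partitions, and the calculation in Lemma~\ref{lem:count} is the textbook generating-function bound for partitions~\cite[Chapter~15]{LintWilson}. Lemma~\ref{lem:kernel} is a crude form of the known kernels based on twins~\cite{Guo,Protti}. We prove it here so that no kernel has to be quoted.

\paragraph*{Organization of the paper} Section~\ref{sec:prelim} fixes the terminology, Section~\ref{sec:algorithm} proves Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} closes with a remark and a question.

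\section{Preliminaries}\label{sec:prelim}

The graph $G=(V,E)$ is simple, undirected, and given by adjacency lists. We write $N(v)$ for the set of neighbors of $v$ and put $N[v]=N(v)\cup\{v\}$. Vertices $u$ and $v$ are \emph{twins} if $N[u]=N[v]$; this is an equivalence relation.

A \emph{clustering} is a partition of $V$ into nonempty sets, called \emph{clusters}. Its \emph{edits} are the edges between different clusters and the non-edges inside clusters. A \emph{solution} is a clustering with exactly $p$ clusters and at most $k$ edits. Thus $(G,p,k)$ is a YES-instance if and only if it has a solution.

If $p=0$ or $k=0$, we only have to test whether $G$ itself is a disjoint union of $p$ cliques, which takes linear time. From now on $p,k\geq 1$, so every polynomial in $p$ and $k$ is bounded by $2^{\cO(\sqrt{pk})}$.

\section{A subexponential algorithm for \pclustering}\label{sec:algorithm}

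\subsection{Reduction for large twin classes}

The only purpose of this step is to make the dependence on the input size additive and linear.

\begin{lemma}\label{lem:kernel}
In time $\cO(n+m)$ one can either correctly answer NO, or compute an equivalent instance $(G',p,k)$ with at most $(p+2k)(2k+1)$ vertices.
\end{lemma}

\begin{proof}
Given a solution, call a vertex \emph{untouched} if it belongs to no edit. All but at most $2k$ vertices are untouched, and the cluster of an untouched vertex $u$ is $N[u]$. Untouched vertices of one cluster are therefore twins, so a YES-instance has at most $p+2k$ twin classes.

Suppose that a vertex $x$ has at least $2k+1$ twins other than itself. We claim that deleting $x$ preserves the answer. In any solution for $G$ or for $G-x$, one of these twins, say $u$, is untouched. In a solution for $G$, the cluster of $u$ contains $x$, so removing $x$ leaves $p$ nonempty clusters and creates no edit. In a solution for $G-x$, the cluster of $u$ is $N_G[u]\setminus\{x\}=N_G(x)$, so $x$ can join it without an edit. This proves the claim.

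We compute the twin classes by standard partition refinement~\cite{PaigeTarjan}: start with the single class $V$ and, for each vertex $v$, split the classes by membership in $N[v]$, in time $\cO(|N[v]|)$. If there are more than $p+2k$ classes, we answer NO. Otherwise we keep $2k+1$ vertices of every larger class and delete its other vertices. Twins remain twins when vertices are deleted, so the claim applies to each deletion.
\end{proof}

\subsection{Light sets}

Let $V=\{1,\ldots,n\}$, numbered arbitrarily. An \emph{earlier neighbor} of $v$ is a neighbor $u<v$, and $d(v)$ is the number of these. When a solution is fixed, $f(v)$ denotes the number of its edits $uv$ with $u<v$. Note that $\sum_{v\in V}f(v)\leq k$.

\begin{definition}
A set $S\subseteq V$ is \emph{light} if $\sum_{v\in S}(d(v)+1)\leq 3k$.
\end{definition}

\begin{lemma}\label{lem:count}
A YES-instance has at most $e^{4\sqrt{pk}}$ light sets.
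\end{lemma}

\begin{proof}
Fix a solution, and put $r(v)=j$ if $v$ is the $j$-th smallest vertex of its cluster. Each value $j\geq 1$ is taken by at most $p$ vertices. Every smaller vertex in the cluster of $v$ is a neighbor of $v$ or forms an edit with $v$, so $r(v)\leq d(v)+1+f(v)$. Hence $\sum_{v\in S}r(v)\leq 4k$ for every light set $S$. If there are $L$ light sets, then for every $t>0$, using $1+x\leq e^x$ twice,
\[
L\,e^{-4kt}\leq\sum_{S\subseteq V}\prod_{v\in S}e^{-t\,r(v)}
=\prod_{v\in V}\bigl(1+e^{-t\,r(v)}\bigr)
\leq\exp\Bigl(p\sum_{j\geq 1}e^{-tj}\Bigr)
=\exp\Bigl(\frac{p}{e^t-1}\Bigr)\leq e^{p/t}.
\]
Taking $t=\frac12\sqrt{p/k}$ gives $L\leq e^{4\sqrt{pk}}$.
\end{proof}

\subsection{Unions of clusters}

We now use light sets to describe the sets that the dynamic program has to visit.

\begin{definition}
For $0\leq i\leq n$ and $S\subseteq V$, build a set $X(i,S)\subseteq V$ by scanning $v=1,\ldots,n$. The \emph{guess} for $v$ is ``in'' if $v\leq i$, or if strictly more than half of the earlier neighbors of $v$ have been put in the set. Otherwise the guess is ``out''. If $v\notin S$ we follow the guess, and if $v\in S$ we do the opposite.
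\end{definition}

\begin{lemma}\label{lem:describe}
Fix a solution and an integer $0\leq i\leq n$, and let $U_i$ be the union of the clusters that meet $\{1,\ldots,i\}$. Then $U_i=X(i,S)$ for some light set $S$.
\end{lemma}

\begin{proof}
Run the scan, putting $v$ into $S$ exactly when the guess for $v$ disagrees with its membership in $U_i$. Then $X(i,S)=U_i$. To see that $S$ is light, it suffices to show that $d(v)+1\leq 3f(v)$ for every $v\in S$.

Let $v\in S$. The guesses for $1,\ldots,i$ are correct, so $v>i$. If $v\in U_i$, the guess was ``out'', so at least half of the earlier neighbors of $v$ lie outside $U_i$. If $v\notin U_i$, the guess was ``in'', so more than half of them lie inside $U_i$. In both cases these neighbors are not in the cluster of $v$, and hence $d(v)\leq 2f(v)$.

It remains to show that $f(v)\geq 1$. If $d(v)>0$, this follows from the last inequality. If $d(v)=0$, the guess was ``out'', so $v\in U_i$. The cluster of $v$ then contains a vertex $u\leq i<v$. As $d(v)=0$, the pair $uv$ is a non-edge, and thus an edit.
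\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After spending $\cO(n+m)$ time on Lemma~\ref{lem:kernel}, we may assume that $n\leq(p+2k)(2k+1)$. Put $B=64^{\lceil\sqrt{pk}\rceil}$, so that $B\geq e^{4\sqrt{pk}}$.

We first list the light sets. Start with the list containing only $\emptyset$. For $v=1,\ldots,n$, append every light set $S\cup\{v\}$ with $S$ in the current list. Subsets of light sets are light, so each light set is produced, and exactly once. If the list ever has more than $B$ members, we answer NO, which is correct by Lemma~\ref{lem:count}. Otherwise we compute the family
\[
\cN=\{X(i,S)\ :\ 0\leq i\leq n,\ S\text{ light}\}.
\]
It has at most $(n+1)B$ members, among them $\emptyset=X(0,\emptyset)$ and $V=X(n,\emptyset)$.

For $X\subsetneq Y$, let $c(X,Y)$ be the number of non-edges inside $Y\setminus X$ plus the number of edges between $Y\setminus X$ and $X$. The consecutive differences of a chain $\emptyset=X_0\subsetneq X_1\subsetneq\dots\subsetneq X_p=V$ form a clustering with $p$ clusters and exactly $\sum_{j=1}^p c(X_{j-1},X_j)$ edits. We compute the minimum of this sum over all chains in $\cN$. Set $D_0(\emptyset)=0$ and $D_0(Y)=\infty$ for $Y\neq\emptyset$. For $j=1,\ldots,p$ and $Y\in\cN$, set
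\[
D_j(Y)=\min\{D_{j-1}(X)+c(X,Y)\ :\ X\in\cN,\ X\subsetneq Y\},
\]
where $\min\emptyset=\infty$. We answer YES if and only if $D_p(V)\leq k$.

If $D_p(V)\leq k$, a minimizing chain gives a solution. Conversely, take a solution and let $i_1<\dots<i_p$ be the smallest vertices of its clusters. The consecutive differences of the chain $U_0\subsetneq U_{i_1}\subsetneq\dots\subsetneq U_{i_p}$ are exactly these clusters. By Lemma~\ref{lem:describe} the chain lies in $\cN$, so $D_p(V)\leq k$.

The work after the reduction takes time $B^2(n+p+k)^{\cO(1)}=2^{\cO(\sqrt{pk})}$.
\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}

Besides shortening the proof, light sets lower the constant in the exponent. Up to polynomial factors, the search space of a YES-instance has size at most $e^{4\sqrt{pk}}<2^{6\sqrt{pk}}$, compared with the bound $2^{8\sqrt{2pk}}$ in~\cite{FKPPV}. We have not tried to optimize this constant.

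The cliques of the solution matter for the count in Lemma~\ref{lem:count} because they give the $r$-th vertex of a cluster $r-1$ earlier neighbors after editing. For bicliques this fails under an arbitrary ordering. Drange, Reidl, S\'anchez Villaamil, and Sikdar~\cite{Drange} edit a graph into $p$ bicliques in time $2^{\cO(p\sqrt{k}\log(pk))}+\cO(n+m)$. Can a scan in a well-chosen order, with a suitable rule for guessing, improve this bound?

\begin{thebibliography}{99}

\bibitem{Bansal}
N.~Bansal, A.~Blum, and S.~Chawla.
\newblock Correlation clustering.
\newblock {\em Machine Learning}, 56:89--113, 2004.

\bibitem{BenDor}
A.~Ben-Dor, R.~Shamir, and Z.~Yakhini.
\newblock Clustering gene expression patterns.
\newblock {\em Journal of Computational Biology}, 6(3/4):281--297, 1999.

\bibitem{Drange}
P.~G. Drange, F.~Reidl, F.~S\'anchez Villaamil, and S.~Sikdar.
\newblock Fast biclustering by dual parameterization.
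\newblock arXiv:1507.08158, 2015.

\bibitem{FirbasSorge}
A.~Firbas and M.~Sorge.
\newblock Cluster Editing in subexponential fixed-parameter time.
\newblock arXiv:2611.27956, 2026.

\bibitem{FKPPV}
F.~V. Fomin, S.~Kratsch, Marcin Pilipczuk, Micha{\l} Pilipczuk, and Y.~Villanger.
\newblock Subexponential fixed-parameter tractability of cluster editing.
\newblock arXiv:1112.4419, 2011.
\newblock Journal version: Tight bounds for parameterized complexity of Cluster Editing with a small number of clusters. {\em Journal of Computer and System Sciences}, 80(7):1430--1447, 2014.

\bibitem{FominPilipczuk}
F.~V. Fomin and Micha{\l} Pilipczuk.
\newblock Subexponential parameterized algorithm for computing the cutwidth of a semi-complete digraph.
\newblock arXiv:1301.7314, 2013.

\bibitem{Giotis}
I.~Giotis and V.~Guruswami.
\newblock Correlation clustering with a fixed number of clusters.
\newblock {\em Theory of Computing}, 2:249--266, 2006.

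\bibitem{Guo}
J.~Guo.
\newblock A more effective linear kernelization for cluster editing.
\newblock {\em Theoretical Computer Science}, 410(8--10):718--726, 2009.

\bibitem{Kundu}
M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi.
\newblock After ETH: Foundations of subexponential parameterized algorithms.
\newblock arXiv:2612.03668, 2026.

\bibitem{LintWilson}
J.~H. van Lint and R.~M. Wilson.
\newblock {\em A Course in Combinatorics}.
\newblock Cambridge University Press, second edition, 2001.

\bibitem{MathieuSchudy}
C.~Mathieu and W.~Schudy.
\newblock Yet another algorithm for dense max cut: Go greedy.
\newblock In {\em Proceedings of the 19th Symposium on Discrete Algorithms (SODA 2008)}. SIAM, 2008.

\bibitem{PaigeTarjan}
R.~Paige and R.~E. Tarjan.
\newblock Three partition refinement algorithms.
\newblock {\em SIAM Journal on Computing}, 16(6):973--989, 1987.

\bibitem{Protti}
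F.~Protti, M.~Dantas da~Silva, and J.~L. Szwarcfiter.
\newblock Applying modular decomposition to parameterized cluster editing problems.
\newblock {\em Theory of Computing Systems}, 44(1):91--104, 2009.

\bibitem{Shamir}
R.~Shamir, R.~Sharan, and D.~Tsur.
\newblock Cluster graph modification problems.
\newblock {\em Discrete Applied Mathematics}, 144(1--2):173--182, 2004.

\end{thebibliography}

\end{document}
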